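\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[left=2.8cm,right=3.0cm,top=3.0cm,bottom=3.2cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor={blue},citecolor={blue},urlcolor={blue}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\iden}{\operatorname{Id}}

\begin{document}
\title[The tropical symplectic Grassmannian: a short proof]
{The tropical symplectic Grassmannian: a short proof of the Balla--Olarte theorem}
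\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balla and Olarte compared five tropical versions of the notion of an isotropic subspace and listed the implications among them for each rank $k$ and ambient dimension $2n$. We give a short elementary proof of this classification, valid in every characteristic. The counterexamples are written down directly for all $k$ and $n$, and Hall's marriage theorem replaces the structure theory of transversal valuated matroids. One entry of the list needs a correction: we show that for $k=n=4$, every transversal point of the symplectic Dressian has a row-orthogonal presentation. All other entries are proved as stated.
\end{abstract}
\maketitle

\section{Introduction}

The symplectic Grassmannian parametrizes the $k$-dimensional subspaces of $\KK^{2n}$ on which the standard symplectic form is zero. Such a subspace can be recognized from its Pl\"ucker coordinates, from its vectors, or from a matrix whose rows span it. Building on work of Speyer and Sturmfels \cite{SS04}, Rinc\'on \cite{Rin12}, and Fink and Rinc\'on \cite{FR15}, Balla and Olarte \cite{BO23} turned these descriptions into five properties of a valuated matroid:
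\begin{enumerate}
\item lying in the tropical symplectic Grassmannian;
\item lying in the symplectic Dressian;
\item having an isotropic tropical linear space;
\item having a row-orthogonal presentation;
\item having a symmetric presentation.
\end{enumerate}

Their main theorem \cite[Theorem 4.16]{BO23} decides all twenty implications for each $k$ and $n$. (We use the numbering of the arXiv version.) Five of the implications always hold and ten fail whenever $k\ge2$. The other five are displayed in Table~\ref{tab:map}.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|ccccc}
 & $(2)\Rightarrow(1)$ & $(2)\Rightarrow(3)$ & $(2)\Rightarrow(4)$
 & $(3)\Rightarrow(1)$ & $(3)\Rightarrow(2)$\\ \hline
$k=n=2$ & holds & holds & holds & holds & holds\\
$k=2<n$ & holds & holds & holds & \ref{ex:3not2} & \ref{ex:3not2}\\
$k=n=3$ & \ref{ex:det} & holds & holds & \ref{ex:det} & holds\\
$k=n=4$ & \ref{ex:2not3} & \ref{ex:2not3} & \textbf{holds} & \ref{ex:3not2} & \ref{ex:3not2}\\
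$3\le k<n$ or $k=n\ge5$ & \ref{ex:2not4} & \ref{ex:2not4} & \ref{ex:2not4} & \ref{ex:3not2} & \ref{ex:3not2}
\end{tabular}
\medskip
\caption{Map of the remaining implications. A number refers to a counterexample. The third column concerns transversal valuated matroids.}
\label{tab:map}
\end{table}

The bold entry disagrees with \cite{BO23}, where this implication is asserted to fail even for transversal valuated matroids. That one assertion is false. The example offered for it is not in the symplectic Dressian, and we prove that the implication holds (Theorem~\ref{thm:four}). Our main purpose is to give a simpler proof of every other assertion of the theorem. Kim \cite{Kim24} has since related the case $k=n$ to matroids with coefficients, but we know of no proof of the classification besides the original. Ours differs from it in three main ways.

First, \cite{BO23} constructs small counterexamples and then shows that each of the five properties is preserved and reflected by two direct sum operations. Both steps use the description of all presentations of a transversal valuated matroid by Fink and Olarte \cite{FO22}. We give the counterexamples for all $k$ and $n$ at once, so there is no reduction step. The only structural fact about presentations that they require is that a circuit meets fewer rows than it has elements.

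Second, in rank two \cite{BO23} makes a realization isotropic by rescaling a column, with a factor built by an infinite recursion in Puiseux series. We keep the idea of rescaling but use two columns. The factors are then given by a formula, and irrational coordinates need no separate treatment.

Third, for $k=n=3$, \cite{BO23} uses a five-term quadric in the ideal of the symplectic Grassmannian. We use the determinant of a symmetric $3\times3$ matrix with zero diagonal. This also settles characteristic $2$, where \cite[Example A]{BO23} is not a counterexample.

The Fundamental Theorem of tropical geometry enters only to phrase property (1). Apart from it we use Hall's theorem and textbook facts on ordinary matroids. The known results on valuated matroids that we need are attributed and reproved.

Sections~\ref{sec:classical} and~\ref{sec:tropical} contain the classical and tropical background. In Section~\ref{sec:analogues} we prove the general implications and assemble the main theorem. Its proof is completed by Section~\ref{sec:two}, on rank two, and Sections~\ref{sec:paving} and~\ref{sec:zoo}, on counterexamples. Section~\ref{sec:four} proves the correction and is used for nothing else.

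\section{The Symplectic Grassmannian}\label{sec:classical}

Throughout, $1\le k\le n$ and $E=\{1,\dots,n,\bar1,\dots,\bar n\}$, with $\bar{\bar i}=i$. A \emph{pair} is a set $\{i,\bar i\}$, and $P_{ij}=\{i,\bar i,j,\bar j\}$ for distinct $i,j\in[n]=\{1,\dots,n\}$. We abbreviate $S\cup\{i\}$ to $Si$ or $S+i$, and $S\setminus\{i\}$ to $S-i$. We put $\overline S=\{\bar i: i\in S\}$ and $\TT=\RR\cup\{\infty\}$.

Fix an algebraically closed field $\KK$ with a surjective valuation $\val:\KK\to\TT$. Hahn series provide such a field in every characteristic. Given $m\in\TT$ and finitely many $w\in\KK$, there is $z\in\KK$ with
\begin{equation}\label{eq:generic}
\val z=m\qquad\text{and}\qquad \val(z+w)=\min(m,\val w)\quad\text{for each of these }w.
\end{equation}
Indeed, each $w$ excludes at most one leading coefficient for $z$, and the residue field is infinite.

A subspace of $\KK^E$ is \emph{isotropic} if the form $\omega(u,v)=\sum_{i=1}^n(u_iv_{\bar i}-u_{\bar i}v_i)$ is zero on it. Let the rows $v_1,\dots,v_k$ of a matrix be a basis of an isotropic subspace, and let $X_J$ be the minor on a sequence $J$ of $k$ columns. For every sequence $S$ of $k-2$ columns,
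\begin{equation}\label{eq:symp}
\sum_{i=1}^n X_{S,i,\bar i}=0,
\end{equation}
because Laplace expansion along the last two columns writes this sum as a linear combination of the $\omega(v_r,v_s)$.

\section{Tropical Linear Spaces}\label{sec:tropical}

\subsection{Valuated Matroids and Their Cocircuits}
A minimum of finitely many terms in $\TT$ \emph{vanishes} if it is $\infty$ or is attained at least twice. For instance, if some elements of $\KK$ sum to zero, then the minimum of their valuations vanishes.

A \emph{valuated matroid} of rank $k$ is a vector $\mu\in\TT^{\binom Ek}$, not identically $\infty$, such that
\begin{equation}\label{eq:pl}
\min_{i\in T\setminus S}(\mu_{Si}+\mu_{T-i})\quad\text{vanishes whenever }|S|=k-1,\ |T|=k+1.
\end{equation}
We set $\mu_J=\infty$ if $|J|<k$. Adding a constant to $\mu$ affects none of the properties considered here, so we work with a fixed representative. The Pl\"ucker relations \eqref{eq:pl} include the \emph{three-term relations}: if $|U|=k-2$ and $a,b,c,d\notin U$ are distinct, then
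\[
\min(\mu_{Uab}+\mu_{Ucd},\ \mu_{Uac}+\mu_{Ubd},\ \mu_{Uad}+\mu_{Ubc})\quad\text{vanishes.}
\]
The sets $B$ with $\mu_B<\infty$ are the bases of a matroid, to which the words circuit, loop and coloop refer. The \emph{tropical linear space} of $\mu$ is
\[
L_\mu=\Big\{x\in\TT^E:\ \min_{i\in T}(x_i+\mu_{T-i})\text{ vanishes whenever }|T|=k+1\Big\}.
\]
For $|S|=k-1$, the \emph{cocircuit vector} $c^S=(\mu_{Si})_{i\in E}$ lies in $L_\mu$ by \eqref{eq:pl}. The \emph{support} of a vector is the set of positions where it is finite.

Cocircuit vectors generate $L_\mu$ (Murota and Tamura \cite{MT01}; see also \cite{Rin12}). We use this in the following form. Say that $S$ \emph{touches $x$ at $e$} if $x_e$ and $c^S_e$ are finite and
\[
c^S_f-c^S_e\ \ge\ x_f-x_e\qquad\text{for all }f\in E.
\]
Let $F=\{i:x_i=\infty\}$. Among the bases $B$ with $|B\cap F|$ largest, those minimizing $\mu_B-\sum_{i\in B\setminus F}x_i$ are called \emph{$x$-optimal}.

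\begin{lemma}\label{lem:touch}
Let $x\in L_\mu$ and $x_e<\infty$. Some $x$-optimal basis contains $e$, and for every such basis $B$, the set $B-e$ touches $x$ at $e$.
\end{lemma}

\begin{proof}
If an $x$-optimal basis $B$ avoids $e$, the equation of $L_\mu$ for $T=Be$ gives $f\in B$ with $x_f+\mu_{B+e-f}\le x_e+\mu_B<\infty$. Then $B+e-f$ is $x$-optimal too.

Now let $B=Se$ be $x$-optimal. If $\mu_{Sf}<\infty$, then $f\notin F$ because $|B\cap F|$ is largest, and optimality gives $\mu_{Sf}-x_f\ge\mu_{Se}-x_e$. If $\mu_{Sf}=\infty$, there is nothing to check.
\end{proof}

\subsection{Presentations}
Regard a matrix $M\in\TT^{k\times E}$ as a weighted bipartite graph on its rows and columns, with an edge for each finite entry. It is a \emph{presentation} of $\mu$ if each $\mu_J$ is the least weight of a matching of the rows with $J$, that is, the tropical minor on $J$ \cite{FR15}. If a presentation exists, $\mu$ is \emph{transversal}. For a row $x$, let $\tau$ denote the vector of tropical maximal minors of the other $k-1$ rows. Then
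\begin{equation}\label{eq:laplace}
\mu_J=\min_{i\in J}(x_i+\tau_{J-i}).
\end{equation}

The first part of the next lemma, with its proof, is \cite[Lemma 4.1]{FO22}. The second is classical.

\begin{lemma}\label{lem:rows}
Let $M$ be a presentation of $\mu$.
\begin{itemize}
\item[(i)] Every row of $M$ lies in $L_\mu$.
\item[(ii)] A circuit $Z$ meets the supports of fewer than $|Z|$ rows.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Append a second copy of the row $x$ to $M$. Then $\min_{i\in T}(x_i+\mu_{T-i})$ is the least weight of a matching of the $k+1$ rows with $T$. If it is finite, it is attained at both columns that a best matching assigns to the copies of $x$.

(ii) A set of columns is independent exactly when it can be matched into the rows \cite[\S1.6]{Oxl11}. By Hall's theorem, some subset of $Z$ has fewer neighbors than elements. Proper subsets of $Z$ can be matched, so this subset is $Z$.
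\end{proof}

\section{Tropical Analogues of Isotropy}\label{sec:analogues}

\subsection{The Five Properties}
Vectors $x,y\in\TT^E$ are \emph{orthogonal} if $\min_{i\in E}(x_i+y_{\bar i})$ vanishes. We also put $\langle x,y\rangle=\min_{i\in[n]}(x_i+y_{\bar i})$.

\begin{definition}[\cite{BO23}]\label{def:five}
For a valuated matroid $\mu$ of rank $k$ on $E$, the properties from the introduction mean the following.
\begin{enumerate}
\item $\mu$ is the valuation of a Pl\"ucker vector of an isotropic subspace of $\KK^E$.
\item $\mu$ satisfies the \emph{symplectic relations}: $\min_{i\in[n]}\mu_{Si\bar i}$ vanishes whenever $|S|=k-2$.
\item Any two points of $L_\mu$ are orthogonal.
\item $\mu$ has a presentation whose rows are pairwise orthogonal.
\item $\mu$ has a presentation with $\langle x,y\rangle=\langle y,x\rangle$ for all rows $x,y$.
\end{enumerate}
\end{definition}

The Fundamental Theorem \cite[Theorem 3.2.3 and \S6.2]{MS15} says that the tropicalization of a variety over $\KK$ is the set of coordinatewise valuations of its points. So (1) is membership in the tropical symplectic Grassmannian. For a presentation $(A|B)$, the numbers $\langle x,y\rangle$ are the entries of the tropical product $A\odot B^T$, so (5) asks that this matrix be symmetric.

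\subsection{Implications among the Five Properties}
We first reduce (3) to finitely many conditions. The resulting criterion is \cite[Proposition 4.14]{BO23}.

\begin{proposition}\label{prop:cocircuits}
Property \textup{(3)} holds if and only if any two cocircuit vectors are orthogonal.
\end{proposition}

\begin{proof}
Cocircuit vectors lie in $L_\mu$, which gives one direction. Suppose $x,y\in L_\mu$ are not orthogonal, so that $\min_i(x_i+y_{\bar i})$ is finite and attained only at some $e$. By Lemma~\ref{lem:touch}, some $S$ touches $x$ at $e$ and some $R$ touches $y$ at $\bar e$. For any such $S,R$ and all $f\ne e$,
\begin{equation}\label{eq:transfer}
(c^S_f+c^R_{\bar f})-(c^S_e+c^R_{\bar e})\ \ge\ (x_f+y_{\bar f})-(x_e+y_{\bar e})\ >\ 0.
\end{equation}
Hence $c^S$ and $c^R$ are not orthogonal.
\end{proof}

Now let $k=n$, and consider the involution $J^*=E\setminus\overline J$ on $n$-subsets. Given $(n-1)$-sets $R$ and $S$, put $T=E\setminus\overline S$. Then $c^R$ and $c^S$ are orthogonal exactly when
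\begin{equation}\label{eq:mixed}
\min_{i\in T\setminus R}(\mu_{Ri}+\mu_{S\bar i})\quad\text{vanishes, and here }\ S\bar i=(T-i)^*.
\end{equation}

\begin{proposition}[Rinc\'on \cite{Rin12}]\label{prop:lagrangian}
For $k=n$, property \textup{(3)} holds if and only if $\mu_J=\mu_{J^*}$ for all $J$.
\end{proposition}

\begin{proof}
Put $\nu_J=\mu_{J^*}$. If $\nu=\mu$, the conditions \eqref{eq:mixed} are Pl\"ucker relations, so (3) holds.

Conversely, assume (3). Let $\mu_B$ and $\nu_C$ be finite and let $e\in B\setminus C$. Taking $R=B-e$ and $T=Ce$ in \eqref{eq:mixed} gives $f\in C\setminus B$ with
\[
\mu_{B-e+f}+\nu_{C+e-f}\le\mu_B+\nu_C.
\]
Repeating this with $C$ fixed leads from $B$ to $C$ by single exchanges through bases of $\mu$. Thus $\mu_C$ is finite. As $\mu$ and $\nu$ have equally many finite entries, they have the same support. When $|B\setminus C|=1$, the inequality reads $\mu_C-\nu_C\le\mu_B-\nu_B$, and by symmetry it is an equality. So $\mu-\nu$ is constant on bases. It changes sign under $J\mapsto J^*$, hence is zero.
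\end{proof}

\begin{lemma}\label{lem:onepair}
For $k=n$, the symplectic relations for the sets $S$ containing no pair hold if and only if $\mu_J=\mu_{J^*}$ for all $J$ containing at most one pair.
\end{lemma}

\begin{proof}
If $J$ contains no pair, then $J^*=J$. An $(n-2)$-set $S$ containing no pair is disjoint from exactly two pairs $\{i,\bar i\}$ and $\{j,\bar j\}$. Its relation says $\mu_{Si\bar i}=\mu_{Sj\bar j}$, and $(Si\bar i)^*=Sj\bar j$.
\end{proof}

Here is the classification. Parts (a)--(e) form the list in \cite{BO23}, and (f) is the correction.

\begin{theorem}\label{thm:main}
In every characteristic, the following hold.
\begin{itemize}
\item[(a)] $(1)\Rightarrow(2)$ and $(1)\Rightarrow(3)$.
\item[(b)] If $\mu$ is transversal, then $(3)\Rightarrow(4)$ and $(5)\Rightarrow(4)$.
\item[(c)] If $k=1$, all five properties are equivalent.
\item[(d)] If $k=2$, then $(1)\Leftrightarrow(2)$.
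\item[(e)] If $k=n\le3$, then $(2)\Leftrightarrow(3)$.
\item[(f)] If $k=n=4$ and $\mu$ is transversal, then $(2)\Rightarrow(4)$.
\end{itemize}
For each $k$ and $n$, every implication between two of the properties that is not a composite of these has a counterexample. If the implication involves \textup{(4)} or \textup{(5)}, the counterexample can be taken transversal.
\end{theorem}

\begin{proof}
(a) Let $\mu=\val X$, where $X$ is the Pl\"ucker vector of an isotropic subspace $L$. Taking valuations in \eqref{eq:symp} gives (2). For $|S|=k-1$, the vector $u^S=(X_{S,i})_{i\in E}$ lies in $L$, by expansion along the last column, and its valuation is $c^S$. Taking valuations in $\omega(u^S,u^R)=0$ shows that $c^S$ and $c^R$ are orthogonal. Proposition~\ref{prop:cocircuits} gives (3).

(b) The first implication follows from Lemma~\ref{lem:rows}(i). For the second, $\langle x,y\rangle$ and $\langle y,x\rangle$ are the minima of $x_i+y_{\bar i}$ over the two halves of $E$. If they agree, $x$ and $y$ are orthogonal.

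(c) Every $\mu$ of rank one satisfies (1), since lines are isotropic, and (5), since $\mu$ is a one-row presentation of itself. So it satisfies all five properties.

Part (d) is Theorem~\ref{thm:two}. Part (e) follows from Proposition~\ref{prop:lagrangian} and Lemma~\ref{lem:onepair}, because for $n\le3$ no $S$ contains a pair and no $J$ contains two. Part (f) is Theorem~\ref{thm:four}.

For the last claim let $k\ge2$. Example~\ref{ex:1not5} refutes the four implications ending in (5). Example~\ref{ex:5not23} refutes the six from (4) or (5) to (1), (2) or (3). Parts (a) and (b) give five implications, counting $(1)\Rightarrow(4)$. The remaining five are the columns of Table~\ref{tab:map}. Each positive entry there follows from (a)--(f). Each negative entry follows from the example named in it, together with (a) and (b).
\end{proof}

\section{Rank Two}\label{sec:two}

We start with the realizability of valuated matroids of rank two, due to Speyer and Sturmfels \cite{SS04}. We include the usual ultrametric argument (compare \cite[\S4.3]{MS15}), arranged to allow infinite coordinates.

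\begin{lemma}\label{lem:typeA}
Every valuated matroid $\mu$ of rank two is the valuation of the vector of maximal minors of a matrix over $\KK$.
\end{lemma}

\begin{proof}
Choose a non-loop $a$ and let $N=\{i:\mu_{ai}<\infty\}$. Since columns can be rescaled, we may assume $\mu_{ai}=0$ for $i\in N$. The three-term relations involving $a$ then give:
\begin{itemize}
\item $\mu_{ij}=\infty$ for $i,j\notin N$;
\item for $i\notin N$, the value $m_i=\mu_{ij}$ does not depend on $j\in N$;
\item $\min(\mu_{ij},\mu_{il},\mu_{jl})$ vanishes for $i,j,l\in N$.
\end{itemize}
So the columns $(0,w_i)^T$ with $\val w_i=m_i$ for $i\notin N$, and $(1,z_i)^T$ for $i\in N$, will do if $\val(z_i-z_l)=\mu_{il}$ on $N$. Choose the $z_i$ one at a time, the first arbitrarily. Given $i$, take an earlier $j$ with $\mu_{ij}$ largest. By the third property, $\mu_{il}=\min(\mu_{ij},\mu_{jl})$ for all earlier $l$. Put $z_i=z_j+z$, where $z$ satisfies \eqref{eq:generic} for $m=\mu_{ij}$ and the elements $w=z_j-z_l$.
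\end{proof}

\begin{theorem}[\cite{BO23}]\label{thm:two}
For $k=2$, property \textup{(2)} implies property \textup{(1)}.
\end{theorem}

\begin{proof}
Realize $\mu$ by a matrix with minors $X_{ij}$. Its row space is isotropic exactly when $\sum_{i=1}^nX_{i\bar i}=0$, so we are done if all these terms are zero. Otherwise, by (2), we may assume that $X_{1\bar1}$ and $X_{2\bar2}$ both have the least valuation $m<\infty$ among them. Let $w=\sum_{i\ge3}X_{i\bar i}$. By \eqref{eq:generic} there is $z$ with $\val z=\val(z+w)=m$. Multiply column $1$ by $z/X_{1\bar1}$ and column $2$ by $-(z+w)/X_{2\bar2}$. Both factors have valuation zero, so $\mu$ is unchanged, and the sum becomes $z-(z+w)+w=0$.
\end{proof}

\section{Paving Matroids}\label{sec:paving}

Let $k\ge2$. Let $\HH$ be a family of proper subsets of $E$, each of size at least $k$, any two of which share at most $k-2$ elements. For a $k$-set $J$ put
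\[
\mu^\HH_J=\begin{cases}\infty&\text{if $J$ is contained in a member of $\HH$,}\\ 0&\text{otherwise.}\end{cases}
\]
This is the standard construction of a paving matroid \cite[\S2.1]{Oxl11}: $\mu^\HH$ is a matroid of rank $k$ in which every $(k-1)$-set $S$ is independent. The vector $c^S$ has entries in $\{0,\infty\}$. Its support is $E\setminus H$ if $S\subseteq H\in\HH$, and $E\setminus S$ if there is no such $H$.

\begin{lemma}\label{lem:forced}
For each $H\in\HH$, every presentation of $\mu^\HH$ has a row with support $E\setminus H$.
\end{lemma}

\begin{proof}
A $k$-subset $Z$ of $H$ is a circuit, so by Lemma~\ref{lem:rows}(ii) some row $x$ is infinite on $Z$. For $S\subset Z$ of size $k-1$, equation \eqref{eq:laplace} gives $c^S_i=x_i+\tau_S$ for all $i$. Hence $\tau_S$ is finite, and $x$ has the same support as $c^S$.
\end{proof}

\section{The Matroid Zoo Revisited}\label{sec:zoo}

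In this section $2\le k\le n$. Most of the examples have ancestors in \cite{BO23}. Example~\ref{ex:1not5} extends an instance of Theorem 8.2(4) there, Example~\ref{ex:det} is a valuated version of Example A, Example~\ref{ex:3not2} is modeled on Examples B and C, and Example~\ref{ex:2not4} extends Example F.

\subsection{Realizable but without Symmetric Presentation}
\begin{example}[all $k$ and $n$]\label{ex:1not5}
The vectors
\[
e_1+e_2,\qquad e_{\bar1}-e_{\bar2},\qquad e_i+e_{\bar i}\quad(3\le i\le k)
\]
span an isotropic subspace. Their sets of nonzero positions are $k$ disjoint blocks, so their valuations form a presentation of its valuated matroid $\mu$. Thus $\mu$ is transversal and satisfies (1), and hence (2), (3) and (4).

Each block is a two-element circuit, and all other elements are loops. By Lemma~\ref{lem:rows}(ii), in any presentation each block meets at most one row and the loops meet none. Since every basis is matched with all $k$ rows, the supports of the rows are exactly the blocks. The rows $x$ and $y$ supported on $\{1,2\}$ and $\{\bar1,\bar2\}$ have $\langle x,y\rangle<\infty=\langle y,x\rangle$. So (5) fails.
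\end{example}

\subsection{Symmetric but neither Isotropic nor in the Symplectic Dressian}
\begin{example}[all $k$ and $n$]\label{ex:5not23}
Let $B=\{\bar1,1,2,\dots,k-1\}$. Take $k$ equal rows that are $0$ on $B$ and $\infty$ elsewhere. They present the matroid whose only basis is $B$, which therefore satisfies (5) and (4). The symplectic relation for $S=B\setminus\{1,\bar1\}$ has exactly one finite term, so (2) fails. The vectors $c^{B-1}$ and $c^{B-\bar1}$ have supports $\{1\}$ and $\{\bar1\}$, so (3) fails.
\end{example}

\subsection{Isotropic and in the Symplectic Dressian but not Symplectically Realizable}
\begin{example}[$k=n=3$]\label{ex:det}
Choose $t\in\KK$ with $0<\val t<\infty$ and $\val t\ne\val2$. Let $\mu$ be the valuation of the maximal minors of $(\iden_3|Y)$, where
\[
Y=\begin{pmatrix}0&1&1\\1&0&1\\1&t-1&0\end{pmatrix}.
\]
Up to sign these are the minors of $Y$ of all sizes, and $J\mapsto J^*$ interchanges the row set and the column set of a minor. The off-diagonal entries and all $2\times2$ minors of $Y$ have valuation $0$. Hence $\mu_J=\mu_{J^*}$ for all $J$, and (3) and (2) hold by Proposition~\ref{prop:lagrangian} and Lemma~\ref{lem:onepair}.

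An isotropic realization of $\mu$ would be the row space of $(\iden_3|Z)$, with $Z$ symmetric and with minors of the same valuations as those of $Y$. Then $Z$ has zero diagonal, and $\det Z=2z_{12}z_{13}z_{23}$ has valuation $\val2$. But $\det Y=t$. So (1) fails.
\end{example}

\subsection{Isotropic but outside the Symplectic Dressian}
\begin{example}[$k<n$, or $k=n\ge4$]\label{ex:3not2}
For $k<n$, put $m=n-k+2\ge3$ and
\[
S=\{m+1,\dots,n\},\qquad \HH=\{Si\bar i: 2\le i\le m\}.
\]
The symplectic relation of $\mu^\HH$ for $S$ has exactly one finite term, so (2) fails. Each cocircuit vector has at most $k\le n-1$ infinite entries, and its other entries are $0$. So the minimum testing the orthogonality of two of them has at least two terms equal to $0$, and (3) holds by Proposition~\ref{prop:cocircuits}.

For $k=n\ge4$, put $W=\{5,\dots,n\}$ and
\[
\HH=\{P_{12}\cup W,\ P_{34}\cup W,\ P_{13}\cup W,\ P_{24}\cup W\}.
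\]
This family is stable under $J\mapsto J^*$, so $\mu^\HH$ satisfies (3) by Proposition~\ref{prop:lagrangian}. The relation for $S=W1\bar1$ has exactly one finite term, so (2) fails.
\end{example}

\subsection{In the Symplectic Dressian but neither Isotropic nor Row-orthogonal}
\begin{example}[$3\le k<n$, or $k=n\ge5$]\label{ex:2not4}
For $3\le k<n$, let $H$ be the union of the first $\lfloor n/2\rfloor$ pairs and let $G=(E\setminus H)-n$. Both sets have at least $n-1$ elements. For $k=n\ge5$, let
\[
H=P_{12}\cup\{5\}\cup\{6,\dots,n\},\qquad G=P_{34}\cup\{\bar5\}\cup\{6,\dots,n\}.
\]
In both cases:
\begin{itemize}
\item[(i)] $|H|,|G|\ge k$ and $|H\cap G|\le k-3$;
\item[(ii)] each of $H$ and $G$ is disjoint from at least two pairs;
\item[(iii)] exactly one element of $E$ lies outside $H\cup\overline G$, namely $\bar n$ or $\bar5$, respectively.
\end{itemize}

Let $\mu=\mu^{\{H,G\}}$. By (i), a $k$-set contained in neither $H$ nor $G$ has two distinct elements, one outside $H$ and one outside $G$. So the $\{0,\infty\}$-matrix with row supports $E\setminus H$, $E\setminus G$, $E,\dots,E$ is a presentation, and $\mu$ is transversal.

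Let $|S|=k-2$. If $S$ lies in neither $H$ nor $G$, every pair disjoint from $S$ completes it to a basis, and there are at least two such pairs. If $S$ lies in one of the two sets, then it does not lie in the other by (i), and (ii) supplies two pairs completing it to a basis. So (2) holds.

By Lemma~\ref{lem:forced}, every presentation has rows $x$ and $y$ with supports $E\setminus H$ and $E\setminus G$. By (iii), exactly one term $x_i+y_{\bar i}$ is finite. So (4) fails, and therefore so do (3) and (1).
\end{example}

\begin{example}[$k=n=4$]\label{ex:2not3}
Let $\mu=\mu^\HH$ with $\HH=\{P_{12},P_{13},P_{14}\}$. The symplectic relation for $S=\{1,\bar1\}$ has no finite term, and every other one has at least two terms equal to $0$. So (2) holds. Since $P_{12}^*=P_{34}$ is a basis and $P_{12}$ is not, (3) fails, and so does (1).

Property (4) fails as well, because $\mu$ has no presentation at all. By Lemma~\ref{lem:forced}, three of the four rows would avoid the independent set $\{1,\bar1\}$.
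\end{example}

\section{The Lagrangian Case of Rank Four}\label{sec:four}

For $k=n=4$, \cite[Example G]{BO23} is proposed as a transversal matroid satisfying (2) but not (4). Its proper nonempty cyclic flats are $P_{23}$, of rank three, and $\{\bar1,4,\bar4\}$, of rank two. However, $\{\bar1,2,3,\bar3\}$ is a basis of this matroid and $\{\bar1,2,4,\bar4\}$ is not, so the symplectic relation for $S=\{\bar1,2\}$ fails. We now show that no other example can take its place.

The idea is to make the entries of a presentation as small as possible. This imitates the maximal presentations of transversal matroids \cite{BD72} and their valuated counterparts \cite{FO22}.

\begin{lemma}\label{lem:tight}
A transversal valuated matroid $\mu$ without coloops has a presentation with the following property. For every row $x$, basis $B$ and $i\in B$, there is $j\notin B$ such that $B-i+j$ is a basis and
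\begin{equation}\label{eq:exchange}
\mu_{B-i+j}+x_i\le\mu_B+x_j.
\end{equation}
\end{lemma}

\begin{proof}
Take an entry $x_i$ of a presentation, with $\tau$ as in \eqref{eq:laplace}. As $i$ is not a coloop, there are $(k-1)$-sets $R$ with $i\notin R$ and $\tau_R<\infty$. Lower $x_i$ to the maximum of $\mu_{Ri}-\tau_R$ over these sets. By \eqref{eq:laplace} we still have a presentation of $\mu$, and now
\begin{equation}\label{eq:tight}
\mu_{Ri}=x_i+\tau_R\qquad\text{for some $R$ with $i\notin R$ and $\tau_R<\infty$.}
\end{equation}
Do this to every entry in turn. Later steps cannot increase $\tau_R$, and $\mu_{Ri}\le x_i+\tau_R$ always holds. So in the end every entry satisfies \eqref{eq:tight}.

Given $x$, $B$ and $i$, choose $R$ as in \eqref{eq:tight}. Take a best matching of all rows with $B$, and a best matching of the rows other than $x$ with $R$. The alternating path that starts at column $i$ ends either at a column $j\in R\setminus B$ or at the row $x$. Interchange the two matchings along this path, which preserves their total weight.

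In the first case we obtain $\mu_{B-i+j}+\tau_{R-j+i}\le\mu_B+\tau_R<\infty$. Together with $x_i+\tau_R=\mu_{Ri}\le x_j+\tau_{R-j+i}$, this gives \eqref{eq:exchange}.

In the second case we obtain $\tau_{B-i}+\mu_{Ri}\le\mu_B+\tau_R$, that is, $\tau_{B-i}+x_i\le\mu_B$. As $i$ is not a coloop, some $j\notin B$ makes $B-i+j$ a basis. Now $\mu_{B-i+j}\le x_j+\tau_{B-i}$ gives \eqref{eq:exchange}.
\end{proof}

\begin{corollary}\label{cor:exchange}
Let $x$ be a row of this presentation and let $x_e<\infty$. There is a set $S$ touching $x$ at $e$ such that, for every $i\in S$, some set $S-i+j$ with $j\notin S$ also touches $x$ at $e$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:rows}(i) and~\ref{lem:touch}, there is an $x$-optimal basis $B=Se$, and $S$ touches $x$ at $e$. Given $i\in S$, take $j$ from Lemma~\ref{lem:tight} and put $S'=S-i+j$. If $x_j<\infty$, then \eqref{eq:exchange} shows that $S'e$ is $x$-optimal, and Lemma~\ref{lem:touch} applies.

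If $x_j=\infty$, then $\mu_{Sj}=\infty$, because $S$ touches $x$ at $e$. For $f\notin Bj$, the three-term relation on $S-i$ and $i,j,e,f$ therefore reduces to
\[
\mu_{S'f}+\mu_{Se}=\mu_{Sf}+\mu_{S'e}.
\]
This equation is trivial for $f=e$, and both sides are $\infty$ for $f\in Sj$. Thus $c^{S'}$ and $c^S$ differ by a real constant, and $S'$ touches $x$ at $e$.
\end{proof}

\begin{theorem}\label{thm:four}
For $k=n=4$, every transversal valuated matroid $\mu$ satisfying \textup{(2)} satisfies \textup{(4)}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:onepair}, $\mu_J=\mu_{J^*}$ unless $J$ is one of the six sets $P_{ij}$. If none of these is a basis, then (3) holds by Proposition~\ref{prop:lagrangian}, and (4) follows. So assume that $P_{12}$, say, is a basis. By the relations for $\{1,\bar1\}$ and $\{2,\bar2\}$, one of $P_{13},P_{14}$ and one of $P_{23},P_{24}$ are bases too. Hence $\mu$ has no coloops, and we may take the presentation of Lemma~\ref{lem:tight}.

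Suppose that two of its rows $x,y$ are not orthogonal, with $\min_i(x_i+y_{\bar i})$ attained only at $e$. Let $S$ be any set touching $x$ at $e$, and $R$ any set touching $y$ at $\bar e$. By \eqref{eq:transfer}, the minimum in \eqref{eq:mixed} does not vanish, so one of its terms differs from the corresponding term of the Pl\"ucker relation for $R$ and $T$. This means that $S\bar s$ is one of the $P_{ij}$ for some $s\notin R$. Therefore
\begin{equation}\label{eq:shape}
S\text{ consists of a pair and one more element, and that element is not in }R.
\end{equation}
The same holds with $S$ and $R$ interchanged.

Now take $S=\{a,\bar a,s\}$ from Corollary~\ref{cor:exchange} and exchange $a$. The new set contains a pair by \eqref{eq:shape}, so it is $\{s,\bar s,\bar a\}$. Both sets avoid $e$, and so does their union $P=\{a,\bar a,s,\bar s\}$. In the same way we find two sets touching $y$ at $\bar e$ whose union $Q$ consists of two pairs and avoids $\bar e$. By \eqref{eq:shape}, neither $s$ nor $\bar a$ lies in $Q$, so $P\cap Q=\emptyset$. Then $P$, $Q$ and $\{e,\bar e\}$ together contain five distinct pairs, which is impossible for $n=4$.
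\end{proof}

\end{document}
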